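\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\Hb}{\overline{\rm H}}
\newcommand{\pb}{\overline{\rm p}}
\newcommand{\al}{\bm\alpha}
\newcommand{\sg}{\bm\sigma}
\newcommand{\kk}{{\bf k}}
\newcommand{\pp}{{\bf p}}
\newcommand{\rr}{{\bf r}}
\newcommand{\ee}{{\bf e}}
\newcommand{\N}{{\cal N}}
\newcommand{\A}{{\cal A}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\tf}{\tfrac}

\begin{document}

\title{Antihydrogen production in closed form, including the first Coulomb correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total cross section for antihydrogen production in $\pb$-nucleus collisions is obtained in closed form, exactly in the beam velocity and in first order in the target field. Both the leading term in $Z\alpha$ and the correction of relative order $\pi Z\alpha$ are given, for capture into any $ns$ state. The correction to the amplitude is expressed through the Newtonian potential of a line segment. It leads to elementary response functions for photons of any virtuality. The total cross section is a combination of polylogarithms of weight at most three. It reproduces published partial-wave calculations to $0.3\%$ or better for Lorentz factors $5\le\gamma\le16.1$. The constant that accompanies $\ln\gamma$ at high energies is found exactly, and it fixes the cutoff of the equivalent photon approximation at $2.24\,m$.
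\end{abstract}

\maketitle

\section{Introduction}

Fast antihydrogen atoms have been observed at CERN \cite{Ba96} and at Fermilab \cite{Bl98} in the reaction
\begin{equation}
\pb+Z_T\longrightarrow \Hb+e^-+Z_T .
\end{equation}
Munger, Brodsky and Schmidt \cite{Mu94} proposed the method and estimated its rate with the equivalent photon approximation (EPA). Bertulani and Baur \cite{BB97} kept the virtuality of the photon. They derived differential cross sections at leading order in $Z\alpha$, where $Z$ is the charge of the capturing particle, and integrated them numerically. The EPA cutoff was read off from the resulting curves.

Meier et al. \cite{Me98,Me01} then summed partial waves numerically with exact Dirac wavefunctions, and fitted the form $A\ln\gamma+B$ at collider energies. Later EPA studies \cite{As08,Ba20} rely on a chosen cutoff. Lee and Milstein \cite{LM16} found the cross section analytically, with Coulomb corrections, in the limit of small velocity. For \emph{free} pairs the Born cross section is known at all velocities \cite{LMi16}. For \emph{real} photons the corrections of relative order $\pi Z\alpha$ are known for the photoeffect \cite{Ga59,Pr60} and for the spectrum of free pairs \cite{KL22}. To our knowledge no closed formula for reaction (1.1) at a general energy has been given, even at leading order.

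Such a formula is derived here, together with its first Coulomb correction. The main result is eqs.~(4.2)--(4.6). The correction is about $-4\%$ even for $Z=1$, and it accounts for nearly all of the difference between the leading order and the calculation of ref.~\cite{Me98}.

The framework is that of refs.~\cite{BB97,Me98}. The nuclei are point charges on straight trajectories, the target field acts once, and radiative corrections are omitted. Within this framework we compute the first two terms of the expansion in $Z\alpha$ at fixed velocity. The next terms are of relative order $(Z\alpha)^2\ln Z\alpha$ and are not evaluated.

\section{Amplitude for $\Hb$ production with antiproton beams}

We put $\hbar=c=m=1$ and $a=Z\alpha$. In the rest frame of the antiproton the target has velocity $v$ and Lorentz factor $\gamma$. It supplies an energy $\omega$ and a momentum $\kk$, with $k\ge\omega/v$. The free lepton has energy $\varepsilon$ and momentum $p$, and $\omega=\varepsilon+1$ up to terms of order $a^2$.

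By charge conjugation we may use the Hamiltonian $H_0-a/r$, where $H_0(\pp)=\al\cdot\pp+\beta$. Let $\psi$ be its $ns$ bound state, and let $\phi$ be the continuum state of energy $E=-\varepsilon$ that reduces to $\chi_\pp e^{i\pp\cdot\rr}$ at $a=0$. We need the matrix elements
\begin{equation}
M(\Gamma)=\int d^3r\;\phi^\dagger\,\Gamma\,e^{i\kk\cdot\rr}\,\psi ,
\end{equation}
with $\Gamma=1$ (longitudinal, $L$) and $\Gamma=\al\cdot\ee$, $\ee\perp\kk$ (transverse, $T$). The directions refer to $\kk$, not to the beam. The first-order cross section is (eqs.~(2) and (12) of ref.~\cite{Me98})
\begin{equation}
\sigma=8\pi\Big(\frac{Z_T\alpha}{v}\Big)^2\int_2^\infty\! d\omega\int_{\omega/v}^\infty\! k\,dk
\left[\frac{R_L}{k^4}+\frac{v^2-\omega^2/k^2}{2(k^2-\omega^2)^2}\,R_T\right],
\qquad
R_{L,T}=\frac{p\varepsilon}{2\pi^2}\,\overline{\sum|M|^2}.
\label{pwba}
\end{equation}
The bar is the average over the directions of $\pp$. The sum covers both spins and, for $R_T$, both polarizations $\ee$.

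Define $\bm\Delta=\kk-\pp$, $K=k^2-p^2$ and $\xi=aE/p$. Since $k-p>\omega-p>1$, neither $\Delta$ nor $K$ can vanish. Appendices A and B show that, through second order in the Coulomb field,
\begin{equation}
M=4\pi a\sqrt{\frac{a^3}{\pi n^3}}\;\chi_\pp^\dagger
\Big[\Big(1+\frac{\pi\xi}{2}\Big)T_0+\frac{\pi a}{4}\,T_1+ia\,T_I\Big]\chi_0 ,
\label{amp}
\end{equation}
where $\chi_0$ is a spinor at rest and
\begin{align}
T_0&=\frac{\Gamma\,(2-\al\cdot\bm\Delta)}{\Delta^4}+\frac{[E+H_0(\kk)]\,\Gamma}{K\Delta^2},\label{T0}\\
T_1&=\frac{\Gamma}{\Delta^3}+\frac12\,\alpha_i\Gamma\alpha_j\,\partial_i\partial_j\Phi
+\al\cdot\nabla\Phi\;\frac{[E+H_0(\kk)]\,\Gamma}{K}.\label{T1}
\end{align}
All derivatives are taken with respect to $\kk$. The function $\Phi$ is the potential of a uniform segment joining $0$ to $\pp$:
\begin{equation}
\Phi=-\int_0^1\frac{dx}{|\kk-x\pp|}=-\frac1p\ln\frac{k+\Delta+p}{k+\Delta-p}.
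\end{equation}
It obeys
\begin{equation}
\nabla^2\Phi=0,\qquad \kk\cdot\nabla\Phi=\frac1\Delta,\qquad \bm\Delta\cdot\nabla\Phi=\frac1k .
\label{Phi}
\end{equation}
The matrix $T_I$ is a real combination of products of the $\alpha_i$ and $\beta$. Traces of such products are real, so $T_I$ does not interfere with $T_0$ in the spin sum.

Current conservation is a first test. For $\Gamma=\al\cdot\kk+\omega$ one has $[E+H_0(\kk)]\Gamma\chi_0=K\chi_0$. Using the Dirac equation for $\chi_\pp$, the two terms of $T_0$ give $-1/\Delta^2+1/\Delta^2$. The terms of $T_1$ give $\al\cdot\bm\Delta/\Delta^3+\al\cdot\nabla(\kk\cdot\nabla\Phi)$, which vanishes by (\ref{Phi}).

To sum over spins, let $T_+$ and $T_-$ be the upper and lower $2\times2$ blocks of $T$ acting on $\chi_0$. The projector on $\chi_\pp$ is $[\varepsilon-H_0(\pp)]/2\varepsilon$. It factorizes and gives
\begin{equation}
{\rm Re}\sum_{\rm spins}(\chi_\pp^\dagger T\chi_0)^*(\chi_\pp^\dagger T'\chi_0)=\frac{\langle\N,\N'\rangle}{\varepsilon\omega},
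\qquad \N=\omega T_--\sg\cdot\pp\;T_+ ,
\end{equation}
where $\langle\N,\N'\rangle=\frac12{\rm Re\,tr}\,\N^\dagger\N'$. After the mass is eliminated with $2\omega=\omega^2-p^2$, each $\N$ is homogeneous of degree $-2$ in $(\kk,\pp,\omega)$. We therefore measure momenta in units of $k$ and introduce
\begin{equation}
u=\frac\omega k,\quad y=\frac pk,\quad U=u^2,\quad w=y^2,\quad \delta=1-U,\quad \kappa=1-w .
\end{equation}

Take $\kk$ along the $z$ axis and $\pp$ in the $xz$ plane. With $t=\Delta^2$ we have $p_z=(1+w-t)/2$ and $p_x^2=w-p_z^2$. Put $d=\Delta-(\kappa+t)/2$. Equation (\ref{Phi}) and its derivatives give $\nabla\Phi=(-d/p_x,0,1)/\Delta$ and
\begin{equation}
-\Phi_{zz}=\Phi_{xx}+\Phi_{yy}=\frac{\kappa+3t}{2\Delta^3},\qquad
p_x\Phi_{zx}=\frac{p_x^2}{\Delta^3}+\frac d\Delta,\qquad
p_j\Phi_{jx}=\frac{p_x}{\Delta^3}.
\end{equation}
The matrices belonging to $T_0$ and $T_1$ are
\begin{align}
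\kappa t^2\N_{0L}&=u(t-\kappa)\,\sg\cdot\kk+\frac wu(t+\kappa)\,\sg\cdot\pp,
&\N_{1L}&=-\sg\cdot\pp\;{\cal Z},\nonumber\\
\kappa t^2\N_{0T}&=\big[U(\kappa-t)-(\kappa+t)\,\sg\cdot\pp\;\sg\cdot\kk\big]\sg\cdot\ee-2\kappa(\pp\cdot\ee)\,\sg\cdot\pp,
&\N_{1T}&=u\big[{\cal Z}\,\sg\cdot\ee+e_i\sigma_j\Phi_{ij}\big].
\end{align}
Here
\begin{equation}
{\cal Z}=\frac1{\Delta^3}+\frac{\sg\cdot\nabla\Phi\;\sg\cdot\kk+\sg\cdot\pp\;\sg\cdot\nabla\Phi}{\kappa}
={\cal Z}_0-\frac{i\sigma_y d}{\kappa p_x},\qquad
{\cal Z}_0=\frac1{\Delta^3}+\frac{2}{\kappa\Delta}-\frac1\kappa .
\end{equation}
The traces, summed over $\ee$ in the transverse case, are
\begin{align}
\kappa^2t^4\langle\N_0,\N_0\rangle_L&=U(t-\kappa)^2+\frac{w^2}{U}(t+\kappa)^2+2wp_z(t^2-\kappa^2),\nonumber\\
\kappa^2t^4\langle\N_0,\N_0\rangle_T&=2U^2(t-\kappa)^2+4Up_z(t^2-\kappa^2)+2w(t+\kappa)^2+4\kappa p_x^2\big[Ut-(U-w)\kappa\big],\nonumber\\
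\kappa t^2\langle\N_0,\N_1\rangle_L&=-\Big[up_z(t-\kappa)+\frac{w^2}{u}(t+\kappa)\Big]{\cal Z}_0-\frac{u(t-\kappa)d}{\kappa},\nonumber\\
\frac{\kappa t^2}{u}\langle\N_0,\N_1\rangle_T&=\big[U(\kappa-t)-p_z(\kappa+t)\big]\Big[2{\cal Z}_0+\frac{\kappa+3t}{2\Delta^3}\Big]
+p_x^2\Big[\frac{t-\kappa}{\Delta^3}-2\kappa{\cal Z}_0\Big]\nonumber\\
&\quad+d\Big[(\kappa+t)\Big(\frac1\Delta-\frac2\kappa\Big)+2p_z\Big].
\label{traces}
\end{align}

All four are Laurent polynomials in $\Delta$. The angular average is $\int_{1-y}^{1+y}\Delta\,d\Delta/2y$, so only the power $\Delta^{-2}$ produces a logarithm. We absorb it in
\begin{equation}
h=\frac{1+w}{\kappa^2}-\frac{{\rm artanh}\,y}{y}.
\end{equation}
The recurring averages are
\[
\kappa\,\overline{{\cal Z}_0}=2,\qquad
\kappa\,\overline{{\cal Z}_0/t}=h+\frac{6-8w}{3\kappa^2},\qquad
\kappa\,\overline{{\cal Z}_0/t^2}=\frac{30+40w-22w^2}{15\kappa^4},\qquad
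\overline{d/t}=\kappa\,\overline{d/t^2}=\frac{\kappa h}2-\frac w\kappa .
\]
Write $f=\overline{\langle\N_0,\N_0\rangle}$ and $g=\overline{\langle\N_0,\N_1\rangle}$. Since $2\varepsilon/p=(U+w)/uy$, the response functions are
\begin{equation}
R_{L,T}=\frac{8a^5}{\pi n^3}\,\frac{p}{\omega k^4}\Big[f+\frac{\pi a}{2}(g-s)\Big]_{L,T},
\qquad s_{L,T}=\frac{U+w}{uy}\,f_{L,T},
\label{R}
\end{equation}
with
\begin{align}
f_L&=\frac{w}{\kappa^2}\Big\{h+\frac{4(U-w)}{3U\kappa^4}\big[U(1+3w)-w(3+w)\big]\Big\},\nonumber\\
f_T&=\frac1{\kappa^2}\Big\{U(3-w)h+\frac{8w}{3\kappa^4}\big[\delta\,(3+w-U-3Uw)-(U-w)\kappa^2\big]\Big\},\nonumber\\
g_L&=-\frac1{u\kappa^2}\Big\{(U+w^2)h+\frac{2w}{15\kappa^3}\big[w(30-15w+9w^2)-U(30+7w-13w^2)\big]\Big\},\nonumber\\
g_T&=\frac u{\kappa^2}\Big\{-2(2-w+U)h+\frac{2w}{15\kappa^3}\big[U(135-100w+13w^2)-100+83w-40w^2+9w^3\big]\Big\}.
\label{fg}
\end{align}

\section{The limit of real photons}

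A real photon has $u=1$ and $\kappa=2/\omega$, and its cross section is $\sigma_\gamma=2\pi^2\alpha R_T/\omega$. Equations (\ref{R}) and (\ref{fg}) give
\begin{equation}
\sigma_\gamma=\frac{4\pi\alpha a^5}{n^3}\frac{p}{\omega^4}
\Big\{S\Big[1-\pi a\Big(1+\frac\varepsilon p\Big)\Big]+\frac{\pi a}{15}\,\frac{\varepsilon-1}{\varepsilon+1}\,(11\varepsilon^2+2\varepsilon-18)\Big\},
\end{equation}
where
\begin{equation}
S=\varepsilon^2+\frac23\varepsilon+\frac43-\frac{\varepsilon+2}{p}\ln(\varepsilon+p).
\end{equation}
The leading term is the crossed Sauter formula \cite{Sa31}, eq.~(3.7) of ref.~\cite{BB97}.

For $\varepsilon\gg1$ the correction factor tends to $1-\frac{19}{15}\pi a$, the value of Gavrila and Pratt \cite{Ga59,Pr60}. For $Z=1$ it equals $0.971$, which is also the value obtained with exact wavefunctions \cite{As08}. This limit tests $g_T$ severely, because the individual terms of $g_T$ grow one power of $\varepsilon$ faster than their sum.

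\section{Virtual photons and the total cross section}

In the variables $u$ and $y$ the integration region of (\ref{pwba}) is the triangle $0<y<u<v$. To see this, put $x=p/\omega=y/u$. Then $\omega=2/(1-x^2)$ and $d\omega=\omega^2x\,dx$, while $|dk|/k^3=u\,du/\omega^2$ at fixed $\omega$. With $V=v^2$, define
\begin{equation}
\Sigma_f=\frac4V\int_0^v\frac{du}{u^6}\Big\{\A[f_L]+\frac{V-U}{2\delta^2}\,\A[f_T]\Big\},\qquad
\A[f]=\int_0^u w\,(U-w)^4f\,dy ,
\label{Sig}
\end{equation}
and likewise $\Sigma_g$ and $\Sigma_s$. Restoring the mass, we have
\begin{equation}
\boxed{\;\sigma_{ns}=\frac{\sigma_0}{n^3}\Big[\Sigma_f+\frac{\pi Z\alpha}{2}\,(\Sigma_g-\Sigma_s)\Big],
\qquad \sigma_0=\frac{(Z_T\alpha)^2(Z\alpha)^5}{m^2}.\;}
\label{main}
\end{equation}
For antiprotons $\sigma_0=1.6432\,Z_T^2$~pb. The region $p\lesssim a$, where $\xi$ is not small, does not matter at this order because the leading integrand vanishes as $y^4$. States with $l\geq1$ first contribute at order $a^7$. The sum over all bound states is therefore $\zeta(3)\sigma_{1s}$.

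The integrals are done in Appendix C. They involve the rapidity $\eta={\rm artanh}\,v$, the logarithm $\lambda=\ln\gamma$, and five polylogarithms:
\begin{align}
D&=\int_0^v\frac{u\,\eta(u)}{1-u^2}\,du=\frac{\eta^2}2-\frac{\pi^2}{24}+\eta\ln(1+e^{-2\eta})-\frac12\Li(-e^{-2\eta}),\nonumber\\
C&=\int_0^v\frac{\eta(u)}{u}\,du=\frac12\big[\Li(v)-\Li(-v)\big],\qquad
Y=\int_0^v\frac{\lambda(u)\,du}{u(1-u^2)}=-\frac14\Li(1-\gamma^2),\nonumber\\
X&=\int_0^v\frac{\eta^2(u)}{u}\,du=\frac78\zeta(3)-\sum_{j\ \rm odd}e^{-2j\eta}\Big(\frac{2\eta^2}{j}+\frac{2\eta}{j^2}+\frac1{j^3}\Big),\nonumber\\
W&=\int_0^v\frac{D(u)}{u}\,du=\sum_{j\ge1}\Big(1+\frac13+\dots+\frac1{2j-1}\Big)\frac{v^{2j+1}}{(2j+1)^2}.
\label{funcs}
\end{align}
We abbreviate polynomials as $[c_0,c_1,\dots,c_r]_V=c_0+c_1V+\dots+c_rV^r$. The leading term needs only the dilogarithm $D$:
\begin{align}
24V\,\Sigma_f={}&320(3-V)\,\eta^2-\frac{32D}{v^5}\,[3,-16,47,6]_V\nonumber\\
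&+\frac{\eta}{v^7}\Big[\tf{24453}{7},-\tf{56384}{5},\tf{200459}{15},-\tf{21584}{3},1713,-56,-1\Big]_V\nonumber\\
&+\frac1{V^3}\Big[-\tf{24453}{7},\tf{353933}{35},-\tf{359508}{35},\tf{47972804}{11025},-\tf{2108779}{1575},1\Big]_V .
\label{Sf}
\end{align}
The two parts of the Coulomb correction are
\begin{align}
30V\,\Sigma_g={}&120(2+5V)\,W-(5423-358V)\,C+\frac{D}{V^3}\,[120,-480,630,-8,-262]_V\nonumber\\
&+\frac{\eta}{V^3}\Big[797,-1103,-\tf{6441}{2},\tf{1657177}{420},-\tf{98701}{210},-\tf{13}{4}\Big]_V\nonumber\\
&+\frac1{v^5}\Big[-797,\tf{2392}{3},\tf{106703}{30},\tf{214141}{84},\tf{13}{4}\Big]_V ,
\label{Sg}\\[6pt]
\frac{315}{2}V\,\Sigma_s={}&630(3-V)\,X+(8896-8352V)\,Y
-\frac{\eta^2}{8V^3}\,[2310,-8505,6300,7654,-5898,315]_V\nonumber\\
&+\frac{\eta}{4v^5}\,[2310,-7735,3927,-6737,315]_V
+\frac{\lambda}{V^4}\Big[30870,-\tf{264284}{3},82174,-21470,-3671,3122\Big]_V\nonumber\\
&+\frac1{V^3}\Big[-15435,\tf{432493}{12},-\tf{560105}{24},\tf{28399}{36},\tf{23611}{24},-\tf{441}{2},-\tf{21}{4}\Big]_V .
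\label{Ss}
\end{align}

At small $v$ many orders cancel in these expressions, and what remains is
\begin{equation}
\Sigma_f=\frac{16}{15015}\cdot\frac{976}{153}\,v^8+O(v^{10}),\qquad
\Sigma_g=O(v^9),\qquad \Sigma_s=\frac{3}{175}\,v^8+O(v^{10}).
\label{low}
\end{equation}
The first coefficient is the one found by Lee and Milstein, eq.~(7) of ref.~\cite{LM16}.

Their work also tests $g_L$. At small $u$ we have $g_L\simeq\frac43u^3x^2(1-3x^2)$. This contributes $\frac{256}{27}\pi a\,\sigma_0v^7(2-\varepsilon)p^3/\omega^{10}$ to $d\sigma_{1s}/d\varepsilon$, in agreement with the interference term of their eq.~(6). Its integral over $\varepsilon$ vanishes, as they observed. They also find a term of order $a^2v^6$, so the truncation (\ref{main}) requires $v\gg a$.

Table I lists values of the closed formulas at the five energies for which ref.~\cite{Me98} quotes antihydrogen cross sections. The leading order is $3$--$4\%$ too high. With the correction, the difference is at most $0.3\%$ for $\gamma\ge5$. It is $1\%$ in the first row, where the cross section rises steeply and $\gamma$ is quoted to three digits only.

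\begin{table}[h]
\caption{Capture into the $1s$ state for $Z=Z_T=1$. Cross sections are in pb.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\gamma$&$\Sigma_f$&$\Sigma_g$&$\Sigma_s$&$\sigma_0\Sigma_f$&eq.~(\ref{main})&ref.~\cite{Me98}\\ \hline
2.07&0.0245&$-0.0220$&0.0557&0.0402&0.0388&0.0392\\
5&0.3615&$-0.4081$&0.7872&0.594&0.572&0.573\\
6&0.4989&$-0.5707$&1.0810&0.820&0.789&0.790\\
7&0.6336&$-0.7296$&1.3681&1.041&1.002&1.00\\
16.1&1.6134&$-1.8518$&3.4405&2.651&2.552&2.55
\end{tabular}
\end{ruledtabular}
\end{table}

\section{High energies and the equivalent photon cutoff}

For $\gamma\to\infty$ we have $\eta\to\ln2\gamma$, $D\to\eta^2/2-\pi^2/24$, $Y\to\lambda^2/2+\pi^2/24$, $C\to\pi^2/8$ and $X\to\frac78\zeta(3)$. The last function tends to a known Euler sum \cite{Ho19}, $W\to\frac18\pi^2\ln2-\frac7{16}\zeta(3)$. The squared logarithms cancel, and
\begin{equation}
\sigma_{ns}=\frac{\sigma_0}{n^3}\Big[(A_0+\pi aA_1)\ln2\gamma+B_0+\pi aB_1\Big]
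\label{high}
\end{equation}
up to terms of order $\gamma^{-2}\ln^2\gamma$. The coefficients are
\begin{align}
A_0&=\frac{548}{315}=1.73968,\qquad
B_0=\frac{20\pi^2}{9}-\frac{880903}{33075}=-4.70105,\qquad
A_1=\frac{544}{315}\ln2-\frac{529}{135}=-2.72146,\nonumber\\
B_1&=\frac74\pi^2\ln2-\frac{77}{8}\zeta(3)-\frac{321271}{30240}\pi^2-\frac{272}{315}\ln^22+\frac{8791}{945}\ln2+\frac{5986867}{56700}=7.16874 .
\end{align}
The first one is known, and $\sigma_0A_0=2.86$~pb is the coefficient given in ref.~\cite{BB97}. For antihydrogen, eq.~(\ref{high}) reads
\begin{equation}
\sigma_{1s}=Z_T^2\,(2.756\,\ln\gamma-5.544)\ {\rm pb}.
\end{equation}

The slope agrees with the value $2.76$~pb implied by the fit of Aste \cite{As08}, whose stated accuracy is $2\%$. It is $2.8\%$ above the value $2.68$~pb implied by the collider fit of ref.~\cite{Me01}. We have not identified the origin of this difference.

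The constant $B_0$ settles the choice of cutoff. If the transverse momentum of the photon is restricted to $q_t<q_{\max}$, the EPA of ref.~\cite{BB97} gives, at leading order in $a$ and for large $\gamma$,
\begin{equation}
\sigma_{\rm EPA}=\sigma_0A_0\Big[\ln(q_{\max}\gamma)-\langle\ln\omega\rangle-\frac12\Big].
\end{equation}
The average has the weight $\sigma_\gamma\,d\omega/\omega$, which is proportional to
\[
\Big[3w-\tf23w^2+\tf53w^3-\kappa^2(2+\kappa)\,y\,{\rm artanh}\,y\Big]dy,\qquad 0<y<1,\quad\omega=2/\kappa .
\]
Now $\int_0^1\kappa^{\nu}\,y\,{\rm artanh}\,y\,dy=(2\nu+2)^{-1}\int_0^1\kappa^\nu dy$, so the average reduces to derivatives of beta functions. The result is $\langle\ln\omega\rangle=\frac{57707}{19180}-\ln2=2.31556$, consistent with the numerical constants of ref.~\cite{As08}. Comparison with (\ref{high}) then yields
\begin{equation}
q_{\max}=m\,\exp\Big(\frac12+\frac{57707}{19180}+\frac{B_0}{A_0}\Big)=2.240\,m .
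\end{equation}
This is the only constant cutoff for which the error of the EPA tends to zero at this order. The choice $2m$ of ref.~\cite{BB97} leaves a deficit of $0.32\,Z_T^2$~pb. Dropping the constant altogether overestimates the cross section by $41\%$ even at $\gamma=10^3$.

\section{Conclusions}

The cross section for pair production with capture has been reduced to explicit functions of the collision velocity, at leading order in $Z\alpha$ and at relative order $\pi Z\alpha$. Two facts make this possible. The part of the second Coulomb exchange that survives in the cross section is governed by one harmonic function. The phase space becomes a triangle in the variables $\omega/k$ and $p/k$.

The formulas contain the known limits of slow collisions and of real photons. Between them they replace the numerical integration and the partial-wave sum, and they also apply to electron capture by light ions. Higher orders in the target field, which matter for heavy targets at low energy, are not included. Neither are radiative corrections, which for $Z=1$ are formally of order $\alpha$ as well.

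\appendix

\section{Bound state wavefunction}

In each partial wave the integrand of (2.1) oscillates as $e^{i(\pm k\pm p)r}$. Since $k-p>1$, the radial contours can be rotated so that the integrals converge exponentially on the scale $r\sim1/(k-p)$. This is far inside the Bohr radius. We may therefore expand both wavefunctions in $a$ at fixed $r$ and take the Fourier transforms term by term.

Write $\psi=N(F+iG\,\al\cdot\hat\rr)\chi_0$ and $E_n=1-a^2/2n^2+O(a^4)$. The radial equations are
\begin{equation}
(E_n+1+a/r)\,G=-F',\qquad (E_n-1+a/r)\,F=G'+2G/r .
\end{equation}
Their regular solution through second order is
\begin{equation}
F=1-ar+a^2\Big(c_nr^2-\frac12\ln r\Big),\qquad G=\frac a2-a^2c_nr,\qquad c_n=\frac{2n^2+1}{6n^2}.
\end{equation}
The normalization is $N^2=(a^3/\pi n^3)[1+O(a^2\ln a)]$. Thus $\psi=N(\psi_0+\psi_1+\psi_2+\dots)$, with
\begin{equation}
\psi_0=\chi_0,\qquad
\psi_1=\frac ar\Big(-r^2+\frac i2\al\cdot\rr\Big)\chi_0,\qquad
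\psi_2=a^2\Big[-\frac12\ln r+c_n(r^2-i\al\cdot\rr)\Big]\chi_0 .
\end{equation}
In the matrix element we can replace $\rr$ by $-i\nabla$ acting on $e^{i\kk\cdot\rr}$. Hence $\psi_1$ is obtained from $a/r$ by applying $\nabla^2+\frac12\al\cdot\nabla$.

Let $M_{ij}$ denote the contribution to $M/N$ of order $i$ in $\phi$ and order $j$ in $\psi$. Polynomials in $\rr$ contribute to $M_{0j}$ only at $\bm\Delta=0$, which is never reached. Therefore $M_{00}=0$ and $c_n$ drops out, which proves the $1/n^3$ law at this order. The Fourier transforms of $1/r$ and $\ln r$ are $4\pi/\Delta^2$ and $-2\pi^2/\Delta^3$, so
\begin{equation}
M_{01}=4\pi a\,\chi_\pp^\dagger\,\frac{\Gamma(2-\al\cdot\bm\Delta)}{\Delta^4}\,\chi_0,\qquad
M_{02}=\pi^2a^2\,\chi_\pp^\dagger\,\frac{\Gamma}{\Delta^3}\,\chi_0 .
\label{M0}
\end{equation}

\section{Continuum wavefunction}

We use the Born series with a screening mass $\mu\to0$, following Dalitz \cite{Da51} and Gavrila \cite{Ga59}. Its first-order term is
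\begin{equation}
\int d^3r\,\phi_1^\dagger e^{i{\bf q}\cdot\rr}=4\pi a\,\chi_\pp^\dagger\,
\frac{E+H_0({\bf q})}{[({\bf q}-\pp)^2+\mu^2]\,(q^2-p^2-i0)} .
\end{equation}
At ${\bf q}=\kk$ this gives $M_{10}$, which is the second term of (\ref{T0}).

Since $\chi_\pp^\dagger[E+H_0({\bf q})]=\chi_\pp^\dagger[2E+\al\cdot({\bf q}-\pp)]$, both remaining second-order terms are determined by one integral,
\begin{equation}
{\cal J}=\int\frac{d^3q}{(2\pi)^3}\,
\frac{2E+\al\cdot({\bf q}-\pp)}{[({\bf q}-\pp)^2+\mu^2]\,(q^2-p^2-i0)\,({\bf q}-\kk)^2}.
\end{equation}
Explicitly,
\begin{equation}
M_{11}+M_{20}=(4\pi a)^2\chi_\pp^\dagger\Big\{\nabla^2{\cal J}\;\Gamma+\frac12\,\partial_j{\cal J}\;\Gamma\alpha_j
+{\cal J}\,\frac{[E+H_0(\kk)]\Gamma}{K}\Big\}\chi_0 .
\label{M2}
\end{equation}

Combine the first two denominators with a Feynman parameter $x$. They become $({\bf l}^2+b^2)^2$, where
\[
{\bf l}={\bf q}-x\pp,\qquad b^2=x\mu^2-(1-x)^2p^2-i0 .
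\]
The third is $({\bf l}-{\bf R})^2$ with ${\bf R}=\kk-x\pp$. The key property is
\begin{equation}
R^2+b^2=(1-x)K+x(\Delta^2+\mu^2)>0 ,
\label{pos}
\end{equation}
which holds because $k>p$. Differentiating $\int d^3l\,(2\pi)^{-3}({\bf l}^2+b^2)^{-1}({\bf l}-{\bf R})^{-2}=\arctan(R/b)/4\pi R$ with respect to $b$ and ${\bf R}$, we get
\begin{equation}
{\cal J}=\int_0^1dx\left\{\frac{2E-(1-x)\,\al\cdot\pp}{8\pi b\,(R^2+b^2)}
-\al\cdot\nabla\,\frac{\arctan(R/b)}{8\pi R}\right\}.
\end{equation}

We need only the real parts of the coefficients of $1$ and $\al$. The first term is real only where $b^2>0$, an interval of length $\mu/p$ next to $x=1$. There $R^2+b^2\to\Delta^2$ and $\int dx/b\to\pi/2p$, while the part with the factor $1-x$ vanishes as $\mu\to0$. In the second term this interval is negligible. Outside it $b$ is imaginary and $|b|<R$ by (\ref{pos}), so ${\rm Re}\arctan(R/b)=\pi/2$. Hence
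\begin{equation}
{\cal J}=\frac{E}{8p\Delta^2}+\frac1{16}\,\al\cdot\nabla\Phi+i\,{\cal J}_I ,
\end{equation}
where ${\cal J}_I$ is a real combination of $1$ and the $\alpha_i$. It contains the divergent Coulomb phase and gives rise to $T_I$.

Insert this in (\ref{M2}). The first term reproduces the first-order amplitude multiplied by $\pi\xi/2$. Because $\nabla^2\Phi=0$, the second gives the last two terms of (\ref{T1}). Adding (\ref{M0}) completes the derivation of eq.~(\ref{amp}).

\section{Phase space integrals}

Here $\eta$, $\lambda$ and $D$ are evaluated at the argument $u$. Substitute $w=1-\kappa$ and $U-w=\kappa-\delta$ in $\A$. For $f$ and $g$ the integrand is then a sum of powers of $\kappa$, multiplied by $1$ or by $y\,{\rm artanh}\,y$. For $s$ the multipliers are $y$ and ${\rm artanh}\,y$.

Let $J_j=\int_0^u\kappa^{-j}dy$ and $L_j=\int_0^u\kappa^j\,{\rm artanh}\,y\,dy$. Integration by parts gives
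\begin{align}
2jJ_{j+1}&=u\delta^{-j}+(2j-1)J_j, &&J_0=u,\quad J_1=\eta,\nonumber\\
(2j+1)L_j&=2jL_{j-1}+u\eta\,\delta^j-\frac{1-\delta^j}{2j}\quad(j\ne0), &&L_0=u\eta-\lambda,\quad L_{-1}=\eta^2/2,\nonumber\\
\int_0^u\frac{y\,{\rm artanh}\,y}{\kappa^j}\,dy&=\frac{\eta\,\delta^{1-j}-J_j}{2(j-1)}\quad(j\neq1).
\end{align}
For $j=1$ the last integral is $D$. Collecting terms, we find
\begin{align}
96U\A[f_L]={}&96U\delta^3(5-U)D+\eta\,[-24453,56384,-42577,11304,-711,56,-3]_U\nonumber\\
&+u\Big[24453,-48233,\tf{427694}{15},-\tf{473674}{105},-151,3\Big]_U,\\
48\A[f_T]={}&48U\delta^3(7+U)D+\eta\,[-5973,17486,-18793,8444,-1103,-58,-3]_U\nonumber\\
&+u\Big[5973,-15495,\tf{210704}{15},-\tf{482284}{105},107,3\Big]_U,\\
-60u\A[g_L]={}&120\delta^3(3+U)D+\eta\,[2391,-2266,-2814,3600,-945,34]_U\nonumber\\
&+u\Big[-2391,1349,\tf{49727}{15},-\tf{91463}{35},\tf{11098}{35}\Big]_U,\\
\frac{60}{u}\A[g_T]={}&-120\delta^3(3+5U)D+\eta\,[-906,-145,3576,-2910,330,55]_U\nonumber\\
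&+u\Big[906,567,-\tf{51157}{15},\tf{11111}{7},\tf{10363}{35}\Big]_U,\\
315u^3\A[s_L]={}&\tf{315}{4}U\delta^3(11+6U-U^2)\eta^2-\tf12u^3\eta\,[3465,-7350,2268,3414,-1733]_U\nonumber\\
&+\lambda\,[-123480,264284,-174708,33516,420]_U\nonumber\\
&+U\Big[61740,-\tf{401623}{4},\tf{161257}{4},-\tf{18787}{12},\tf{2561}{4},-\tf{385}{2},-\tf{21}{2}\Big]_U,\\
315u\A[s_T]={}&315U\delta^3(4+3U+U^2)\eta^2-u^3\eta\,[2520,-4830,1134,1326,394]_U\nonumber\\
&+\lambda\,[-62160,172504,-166584,55944,840]_U\nonumber\\
&+U\Big[31080,-69452,48531,-\tf{21878}{3},-1440,-455,-21\Big]_U .
\end{align}

For the outer integral in (\ref{Sig}), write $V-U=\delta-(1-V)$ and expand the rational coefficients in partial fractions. Then integrate by parts, first the terms with $D$ or $\eta^2$ and next those with $\eta$ or $\lambda$, using
\[
D'=u\eta/\delta,\qquad \eta'=1/\delta,\qquad \lambda'=u/\delta .
\]
Each step lowers the transcendental weight. The exceptions are the terms with a simple pole at $u=0$ or $\delta=0$, which integrate to $\eta^2$ and to the functions (\ref{funcs}). The constants are fixed by the vanishing of the integrals at $v=0$. This gives eqs.~(\ref{Sf})--(\ref{Ss}).

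These formulas can also be verified by differentiation alone. By (\ref{Sig}), each of the three functions satisfies
\begin{equation}
\frac{d^2}{dV^2}\big(V\Sigma\big)=2\,\frac{d}{dV}\frac{\A_L}{v^7}+\frac{\A_T}{v^7(1-V)^2},
\end{equation}
where $\A_L$ and $\A_T$ are the corresponding expressions above at $u=v$. Together with $V\Sigma=o(V)$ at $V=0$, which follows from (\ref{low}), this equation determines $\Sigma$ uniquely.

\end{document}
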